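# A direct proof of the steady inviscid limit in a periodic channel with Navier friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang and Wang recently justified the inviscid limit for steady Navier–Stokes flow in a periodic channel with slip length $\varepsilon^\alpha$, using a high-order matched asymptotic expansion. We give a short proof of their three main theorems that uses no such expansion. The mean flow is eliminated by an exact formula. The remaining vorticity is found by one contraction, with constants uniform in the viscosity and the slip length. At zero viscosity the same contraction produces the Prandtl layer. The proof covers every real $\alpha$, including the cases they left open.

## 1. The result

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. On $\mathbb T\times(0,1)$ we consider

$$
\begin{gathered}
\mathbf u\cdot\nabla\mathbf u+\nabla p=\varepsilon^2\Delta\mathbf u,\qquad \operatorname{div}\mathbf u=0,\qquad \mathbf u=(u,v),\\
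v|_{y=0,1}=0,\qquad (u-\delta u_y)|_{y=0}=f_0,\qquad (u+\delta u_y)|_{y=1}=f_1 .
\end{gathered}\tag{1}
$$

Write $\bar F$ for the mean of $F$ in $x$, and $\Pi F=F-\bar F$. The data $f_0,f_1$ are smooth, and $b_j:=\bar f_j>0$. The Prandtl problem for wall $j$, posed on $\mathbb T\times[0,\infty)$, is

$$
PP_x+QP_z=P_{zz},\qquad Q=-\int_0^zP_x,\qquad (P-\kappa_*P_z)|_{z=0}=f_j .\tag{2}
$$

**Theorem.** *Let $\delta=\varepsilon^\alpha$ with $\alpha\in\mathbb R$.*

**(i)** *Let $\alpha<1$, and define $A,B,r$ by the following table.*

| | $A$ | $B$ | $r$ |
|---|---|---|---|
| $\alpha<0$ | $0$ | $(b_0+b_1)/2$ | $-\alpha$ |
| $\alpha=0$ | $(b_1-b_0)/3$ | $(2b_0+b_1)/3$ | $1$ |
| $0<\alpha<1$ | $b_1-b_0$ | $b_0$ | $\min(\alpha,1-\alpha)$ |

*For all small $\varepsilon$, problem (1) has a smooth solution with*
$$\|u-(Ay+B)\|_\infty+\|v\|_\infty\le C\varepsilon^r .$$

**(ii)** *Let $\alpha\ge1$ and $f_j=b_j+\sigma g_j$, with $\bar g_j=0$. Set $(\kappa_*,r)=(1,1)$ if $\alpha=1$, and $(\kappa_*,r)=(0,\min(1,\alpha-1))$ if $\alpha>1$. There are $\sigma_0,\varepsilon_0>0$ such that the following holds for $0\le\sigma<\sigma_0$ and $0<\varepsilon<\varepsilon_0$.*

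*Problem (2) has exactly one smooth solution $P_j$ lying between two positive constants. It tends exponentially to a constant $B_j>0$ as $z\to\infty$. With $B=B_0$ and $A+B=B_1$, problem (1) has a smooth solution satisfying*

$$
\Big\|u-(Ay+B)-\big(P_0(x,\tfrac y\varepsilon)-B_0\big)-\big(P_1(x,\tfrac{1-y}\varepsilon)-B_1\big)\Big\|_\infty+\|v\|_\infty\le C\varepsilon^r .\tag{3}
$$

*If $\alpha>1$, then $B_j^2=\overline{f_j^2}$. If $\alpha=1$, then*

$$
0\le B_j-b_j=\frac{\sigma^2}{4\pi B_j}\int_{\mathbb T}\varphi_j(x,0)^2\,dx\le C\sigma^2,\tag{4}
$$

*where $\varphi_j(x,\eta)$ is a smooth solution on $\mathbb T\times[0,\infty)$ of*

$$
\varphi_x=B_j\varphi_{\eta\eta}+\tfrac\sigma2(\varphi^2)_{\eta\eta},\qquad
\Pi\big[\varphi-B_j\varphi_\eta-\tfrac\sigma2(\varphi^2)_\eta\big]_{\eta=0}=g_j,\qquad
\varphi|_{\eta=\infty}=0 .\tag{5}
$$

**(iii)** *In both cases the vorticity $\omega=u_y-v_x$ of the solution satisfies, for some $\gamma>0$,*

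$$
|\nabla\omega|\le C\varepsilon^{-2}e^{-\gamma\min(y,1-y)/\varepsilon},\qquad
\|\omega-A\|_{W^{1,\infty}(\mathbb T\times(a,1-a))}\le C_a\varepsilon^r\quad(0<a<\tfrac12).
$$

### Previous work

Chen, Wang and Wang [2, Theorems 1.1–1.3] treat $\alpha\ge0$ with $|1-\alpha|$ or $1/|1-\alpha|$ an integer. Their three theorems are contained in the theorem above:

- Their exponents in $(0,1)$ satisfy $\alpha\ge\frac12$, so $r=1-\alpha$ there. In all their cases $r$ is their exponent $1/\tilde\alpha$.
- Their Prandtl solutions lie in the uniqueness class of (ii). So their layer profiles are $P_0-B_0$ and the reflection of $P_1-B_1$, and their $\phi,\hat\phi$ are $\varphi_0$ and the reflection of $\varphi_1$.
- They multiply the layers in (3) by cutoffs equal to $1$ near the respective walls. This changes (3) by $O(e^{-c/\varepsilon})$.

Appendix B of [2] sketches an extension to other exponents, and leaves $\alpha<0$ and irrational $\alpha>1$ open.

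The formula $B_j^2=\overline{f_j^2}$ is due to Batchelor [1] and Wood [12]. Periodic Prandtl layers with Dirichlet data were constructed by Kim [7] and by Drivas, Iyer and Nguyen [3]. Fei, Gao, Lin and Tao [4] first constructed the corresponding Navier–Stokes flows, in a disk. Jia and Tao [6] treat a channel with counter-moving no-slip walls, a case not considered here or in [2]. The constructions in [2, 4, 6] all rest on high-order approximate solutions. We know of no earlier proof of the theorems of [2] other than the original.

### What is new

The main contribution is the proof. The stability estimate in [2] loses powers of $\varepsilon$, so the approximate solution there is built to order $\varepsilon^7$. This requires a hierarchy of linearized Euler and Prandtl problems, their compatibility conditions, and divergence correctors. Energy, positivity and Stokes estimates for the remainder follow. The Robin problem (2) needs its own existence theory.

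All of these steps are absent here. We measure the vorticity in an exponentially weighted $L^1$ norm, in which no power of $\varepsilon$ is lost. One estimate for a scalar second-order ODE (Lemma 3) then gives both the Navier–Stokes flow and the Prandtl layer, for every slip length. The full range of $\alpha$ and the exponential bound in (iii) are by-products.

Several ingredients are borrowed ideas. Identity (9) below is Taylor's classical identity for the Reynolds stress. Writing wall conditions as integral conditions on the vorticity goes back to Quartapelle and Valz-Gris [10]. Vorticity norms of $L^1$ type are used for the unsteady inviscid limit in [8, 9], and mode-by-mode analysis is used for the steady problem in [5]. Lemma 3 uses Levi's method of frozen coefficients. No result from these papers or from [2] is assumed.

## 2. An equation for the fluctuating vorticity

Put
$$z=y/\varepsilon\in I=[0,L],\qquad L=1/\varepsilon,\qquad \kappa=\delta/\varepsilon,\qquad v=\varepsilon V .$$
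In terms of $\zeta=\varepsilon\omega=u_z-\varepsilon^2V_x$ and $H=p+\frac12(u^2+\varepsilon^2V^2)$, problem (1) reads

$$
\begin{gathered}
u_x+V_z=0,\qquad H_x=\zeta_z-V\zeta,\qquad H_z=u\zeta-\varepsilon^2\zeta_x,\\
V|_{z=0,L}=0,\qquad (u-\kappa\zeta)|_{z=0}=f_0,\qquad (u+\kappa\zeta)|_{z=L}=f_1 .
\end{gathered}\tag{6}
$$

In Sections 2–4, $\varepsilon\in[0,1]$ and $\kappa\ge0$ are independent parameters. **We allow $\varepsilon=0$.** In that case $I=[0,\infty)$, and every term or condition that refers to $z=L$ is omitted.

The unknown is a real function $w=\sum_{k\ne0}w_k(z)e^{ikx}$, which will be $\Pi\zeta$. With $\lambda=\varepsilon|k|$, define its stream function $\phi$ by

$$
\phi_k(z)=-\int_IG(z,s)w_k(s)\,ds,\qquad
G(z,s)=\frac{\sinh\big(\lambda\min(z,s)\big)\,\sinh\big(\lambda(L-\max(z,s))\big)}{\lambda\sinh\lambda L}.
$$

For $\varepsilon=0$ take $G=\min(z,s)$. Set $\tilde u=\phi_z$ and $V=-\phi_x$. Then

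$$
\tilde u_z-\varepsilon^2V_x=w,\qquad \tilde u_x+V_z=0,\qquad \phi=V=0\ \text{ on the walls}.\tag{7}
$$

The mean flow will be $U+M$, where

$$
\theta=\frac{\varepsilon(\kappa+z)}{1+2\varepsilon\kappa},\qquad
U=b_0+(b_1-b_0)\theta,\qquad
R=\int_0^z\overline{\tilde uV},\qquad
M=R-\theta R(L).\tag{8}
$$

Note that $U$ lies between $b_0$ and $b_1$, and that $|U'|\le\varepsilon|b_1-b_0|$. By (7),

$$
M''=\overline{(w+\varepsilon^2V_x)V}-\overline{\tilde u\tilde u_x}=\overline{Vw}.\tag{9}
$$

We have $\theta-\kappa\theta'=0$ at $z=0$, $\theta+\kappa\theta'=1$ at $z=L$, and $R'=0$ on the walls. Hence $U$ satisfies the two Robin conditions with data $b_0,b_1$, and $M$ satisfies them with zero data.

Finally, with $\tilde u,V,M$ computed from $w$, define

$$
\begin{gathered}
\mathcal Lw=Uw_x-w_{zz}-\varepsilon^2w_{xx},\qquad
\mathcal A[w]\psi=\Pi\big((M+\tilde u)\psi_x+V\psi_z\big)+V\,\overline{V\psi},\\
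\mathcal B_0w=(\tilde u-\kappa w)|_{z=0},\qquad \mathcal B_1w=(\tilde u+\kappa w)|_{z=L}.
\end{gathered}
$$

Write $\mathcal B=(\mathcal B_0,\mathcal B_1)$ and $q=(\Pi f_0,\Pi f_1)$. The problem to solve is

$$
\mathcal Lw+\mathcal A[w]w=0,\qquad \mathcal Bw=q.\tag{10}
$$

**Lemma 1.** *If $w$ is a smooth solution of (10), exponentially decaying when $\varepsilon=0$, then $u=U+M+\tilde u$ and $V$ solve (6) with a periodic $H$.*

*Proof.* Here $\zeta=(U+M)'+w$. Incompressibility and the wall conditions hold by construction. By (9) and $\bar V=0$,
$$\overline{\zeta_z-V\zeta}=M''-\overline{Vw}=0 .$$
So a periodic $H$ exists provided that
$$
\partial_x(u\zeta-\varepsilon^2\zeta_x)-\partial_z(\zeta_z-V\zeta)=u\zeta_x+V\zeta_z-\zeta_{zz}-\varepsilon^2\zeta_{xx}
$$
vanishes. The left side has zero mean by the previous identity. Since $\zeta_x=w_x$ and $\zeta_z=w_z+\overline{Vw}$, applying $\Pi$ to the right side gives $\mathcal Lw+\mathcal A[w]w=0$. ∎

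## 3. Two uniform estimates

Let $d(z)=\min(z,L-z)$ and $\gamma=\frac14\sqrt{\min(b_0,b_1)/2}$. We use the weight

$$
\rho=e^{\gamma d}\quad(\varepsilon>0),\qquad\qquad \rho=e^{2\gamma z}\quad(\varepsilon=0).
$$

The stronger weight at $\varepsilon=0$ will absorb polynomial factors in Section 5.3.

For a function of $z$ put $\|f\|=\int_I\rho|f|\,dz$. Since $|\rho'|\le2\gamma\rho$ and $|I|\ge1$,

$$
\sup_I\rho|f|\le C(\|f\|+\|f'\|).\tag{11}
$$

For functions that also depend on $x$, put

$$
\|F\|=\sum_k\|F_k\|,\qquad
\|w\|_X=\|w_x\|+\|w_z\|+\|w_{zz}\|,\qquad
|q|_*=\sum_{j,k}k^2|q_{j,k}| .
$$

Let $X$ be the Banach space of real $w$ with $\bar w=0$ and $\|w\|_X<\infty$. On $X$ we have $\|w\|\le\|w_x\|$. In this section the constants $c,C>0$ depend only on $b_0,b_1$.

**Lemma 2 (nonlinear terms).** *For $w\in X$,*

$$
\sup_I|\tilde u_k|+\int_I|\tilde u_k|+|k|^{-1}\sup_I|V_k|\le C\|w_k\| .\tag{12}
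$$

*If $\|w\|_X,\|w^*\|_X\le t\le1$, and $M^*$ is computed from $w^*$, then*

$$
\|M-M^*\|_\infty+\big\|\mathcal A[w]w-\mathcal A[w^*]w^*\big\|\le Ct\,\|w-w^*\|_X .\tag{13}
$$

*Proof.* The function $G(\cdot,s)$ vanishes on the walls. It is convex and nondecreasing for $z<s$, and convex and nonincreasing for $z>s$. Its slope drops by $1$ at $s$. Therefore
$$|G_z|\le1,\qquad 0\le G\le d(s),\qquad \int_I|G_z|\,dz\le2d(s).$$
Since $1+d\le C\rho$, this gives (12).

By (12), $\|R\|_\infty\le\sum_k\sup|V_{-k}|\int|\tilde u_k|\le C\|w\|_X^2$. For any $E$ and $F$ we also have the convolution inequality

$$
\|EF\|\le\Big(\sum_k\sup_I|E_k|\Big)\|F\|.\tag{14}
$$

For $E=\tilde u$ or $E=V$, the sum in brackets is at most $C\|w\|_X$. These bounds apply equally when each factor is computed from a different element of $X$. Thus $M$ is a bounded quadratic map from $X$ to $L^\infty$. Likewise $\Pi(\tilde uw_x+Vw_z)$ is a bounded quadratic map, and $Mw_x+V\overline{Vw}$ a bounded cubic map, for the norm $\|\cdot\|$. This gives (13). ∎

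**Lemma 3 (linear problem).** *There is $\varepsilon_0=\varepsilon_0(b_0,b_1)>0$ such that the following holds for $0\le\varepsilon\le\varepsilon_0$ and all $\kappa\ge0$. For real $F,q$ of zero mean and finite norm, the problem $\mathcal Lw=F$, $\mathcal Bw=q$ has a unique solution $w=\mathcal S(F,q)$ in $X$, and*

$$
\|w\|_X\le C\Big(\|F\|+\frac{|q|_*}{1+\kappa}\Big).
$$

*Proof.* Fix $k\neq0$ and drop it from the notation. The equation becomes
$$\mathcal Lw=-w''+\mu(z)^2w=F,\qquad \mu=\sqrt{ikU+\lambda^2},\qquad|\arg\mu|\le\pi/4 .$$
The boundary operators are

$$
\mathcal B_0w=-\kappa w(0)-\int_Ih(z)w(z)\,dz,\qquad
\mathcal B_1w=\kappa w(L)+\int_Ih(L-z)w(z)\,dz,
$$

where $h(z)=\sinh(\lambda(L-z))/\sinh\lambda L\in[0,1]$, and $h=1$ if $\varepsilon=0$. Set

$$
\nu=\sqrt{|k|+\lambda^2}\ge1,\qquad \beta=\frac{\nu^2}{1+\kappa\nu},
$$
$$
[w]=\nu^2\|w\|+\nu\|w'\|,\qquad \|(F,q)\|=\|F\|+\beta(|q_0|+|q_1|).
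$$

Since $\beta\le\nu^2$ and $\beta\kappa\le\nu$, (11) gives

$$
\beta|\mathcal B_jw|\le C[w].\tag{15}
$$

We have $c\nu\le|\mu|\le C\nu$ and $\operatorname{Re}\mu\ge|\mu|/\sqrt2\ge4\gamma$. Hence the functions $e_s(z)=e^{-\mu(s)|z-s|}$ satisfy $\rho(z)|e_s(z)|\le\rho(s)e^{-c\nu|z-s|}$. Also $|\mu(z)^2-\mu(s)^2|\le C\varepsilon\nu^2|z-s|$. Integrating in $z$ gives

$$
[e_s]\le C\nu\rho(s),\qquad \big\|(\mu^2-\mu(s)^2)e_s\big\|\le C\varepsilon\rho(s).\tag{16}
$$

We build an approximate inverse from these exponentials.

*The source term.* Let
$$KF=\int_Ie_s\,\frac{F(s)}{2\mu(s)}\,ds .$$
The function $e_s/(2\mu(s))$ is a fundamental solution of $-\partial_z^2+\mu(s)^2$ with pole at $s$. So (16) gives

$$
[KF]\le C\|F\|,\qquad \|\mathcal LKF-F\|\le C\varepsilon\|F\|.\tag{17}
$$

*The boundary data.* For $\varepsilon>0$ we have $e^{-\lambda z}=h(z)+e^{-\lambda L}h(L-z)$, and $0\le h(L-z)\le\varepsilon z$ by convexity. Also $\varepsilon z\ge1$ for $z\ge L$, and $\int_0^\infty\varepsilon z\,e^{-c\nu z}dz\le C\varepsilon/\nu$. Therefore

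$$
-\mathcal B_0e_0=\kappa+\frac1{\mu(0)+\lambda}+O\Big(\frac\varepsilon\nu\Big),\qquad
|\mathcal B_1e_0|\le\kappa e^{-4\gamma L}+\frac{C\varepsilon}\nu\le C\varepsilon\Big(\kappa+\frac1\nu\Big).
$$

The first formula is exact when $\varepsilon=0$. Now $\operatorname{Re}\,(\mu(0)+\lambda)^{-1}\ge c/\nu$ and $\kappa\ge0$, so the two main terms cannot cancel. For small $\varepsilon$,
$$|\mathcal B_0e_0|\ge c(\kappa+1/\nu)=c\nu/\beta .$$
The same argument applies to $e_L$ at the other wall. By (16), the functions $E_0=e_0/\mathcal B_0e_0$ and $E_1=e_L/\mathcal B_1e_L$ satisfy

$$
\mathcal B_jE_j=1,\qquad |\mathcal B_{1-j}E_j|\le C\varepsilon,\qquad [E_j]\le C\beta,\qquad \|\mathcal LE_j\|\le C\varepsilon\beta .\tag{18}
$$

*The inverse.* Define
$$S(F,q)=KF+\sum_j(q_j-\mathcal B_jKF)E_j .$$
By (15), (17) and (18),

$$
[S(F,q)]\le C\|(F,q)\|,\qquad
\big\|(\mathcal L,\mathcal B)S(F,q)-(F,q)\big\|\le C\varepsilon\|(F,q)\|.
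$$

If $C\varepsilon\le\frac12$, a Neumann series inverts $(\mathcal L,\mathcal B)S$. This gives an exact solution with $[w]\le C\|(F,q)\|$. The equation then gives the same bound for $\|w''\|$.

In particular $\mathcal B$ maps the two-dimensional kernel of $\mathcal L$ onto $\mathbb C^2$, so it is injective there. This proves uniqueness. When $\varepsilon=0$ the same argument applies, because the kernel among functions of finite norm is one-dimensional and there is one boundary condition.

Uniqueness implies that $w_{-k}$ is the complex conjugate of $w_k$. Finally sum over $k$, using $|k|\le\nu^2$ and $\beta\le2k^2/(1+\kappa)$. ∎

## 4. The fixed point

From now on constants may also depend on the data. They never depend on $\varepsilon$ or $\kappa$, nor on $\sigma$ when $q=\sigma g$.

We write $F=\mathcal O(a(z))$ if $|\partial_x^nF|\le C_na(z)$ for every $n\ge0$. Equivalently, $(1+|k|)^n|F_k(z)|\le C_n'a(z)$ for all $n$ and $k$. Such bounds can be multiplied, averaged or differentiated in $x$, and integrated in $z$. They imply $\|F\|\le C\int_I\rho a$.

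**Proposition 4.** *There are $c_0,t_0>0$, depending only on $b_0,b_1$, with the following property. If $0\le\varepsilon\le\varepsilon_0$ and $|q|_*\le c_0(1+\kappa)$, then (10) has a smooth solution $w$ with*

$$
\|w\|_X+\|u-U\|_\infty+\|V\|_\infty\le\frac{C|q|_*}{1+\kappa},\qquad
\partial_z^nw=\mathcal O(1/\rho)\quad(n\ge0).\tag{19}
$$

*Moreover $\|w\|_X\le t_0$, and every smooth $w^*\in X$ with $\|w^*\|_X\le t_0$ satisfies*

$$
\|w-w^*\|_X\le C\big\|\mathcal Lw^*+\mathcal A[w^*]w^*\big\|+C\,|\mathcal Bw^*-q|_* .\tag{20}
$$

*Proof.* Let $Tw=\mathcal S(-\mathcal A[w]w,q)$. By Lemmas 2 and 3 there is $t_0\le1$ such that $T$ is $\frac12$-Lipschitz on the ball $\|w\|_X\le t_0$. Also $\|T0\|_X\le C_1|q|_*/(1+\kappa)$. Take $c_0=t_0/(4C_1)$. Then $T$ maps the ball into itself and has a unique fixed point $w$ there, with $\|w\|_X\le2\|T0\|_X$. Lemma 2 gives the first part of (19).

Estimate (20) follows from $\|w-w^*\|_X\le2\|w^*-Tw^*\|_X$ and
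$$w^*-Tw^*=\mathcal S\big(\mathcal Lw^*+\mathcal A[w^*]w^*,\ \mathcal Bw^*-q\big).$$

For regularity, fix $n$ and insert the factor $m_k=(1+\tau|k|)^n$ into the sums over $k$ that define the norms. Since $1\le m_{k+l}\le m_km_l$, inequality (14) holds with these weights. Lemma 3 and (12) were proved mode by mode. So both lemmas hold with the same constants.

Choose $\tau>0$ so small that $|q|_*$ at most doubles; when $q=\sigma g$, this choice is independent of $\sigma$. Our value of $c_0$ still gives a fixed point in the weighted ball of radius $t_0$. That ball lies in the original one, so the fixed point is $w$. Hence $\|\partial_x^nw\|_X\le\tau^{-n}$.

By (11) and (12), it follows that $w,w_z=\mathcal O(1/\rho)$ and $\tilde u,V=\mathcal O(1)$. Higher $z$-derivatives are bounded by induction, using (7), (8) and $w_{zz}=Uw_x-\varepsilon^2w_{xx}+\mathcal A[w]w$. ∎

## 5. Proof of the theorem

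### 5.1. Part (i)

Here $\kappa=\varepsilon^{\alpha-1}\to\infty$. So for arbitrary data, Proposition 4 applies once $\varepsilon$ is small. With Lemma 1 it gives a solution of (1) satisfying
$$\|u-U\|_\infty\le C\varepsilon^{1-\alpha},\qquad \|v\|_\infty\le C\varepsilon^{2-\alpha}.$$
In the original variables, $U=b_0+(b_1-b_0)\theta$ with $\theta=(\delta+y)/(1+2\delta)$. We have $\theta=\frac12+O(\varepsilon^{-\alpha})$ for $\alpha<0$, $\theta=(1+y)/3$ for $\alpha=0$, and $\theta=y+O(\varepsilon^\alpha)$ for $\alpha>0$. This proves (i).

### 5.2. Part (ii): the Prandtl layers

*Existence.* Apply Proposition 4 with $\varepsilon=0$, $\kappa=\kappa_*$ and wall datum $f_j$, for small $\sigma$. Call the resulting functions $w^j,\tilde u^j,V^j,M^j$, and put $P_j=b_j+M^j+\tilde u^j$.

We have $\tilde u^j=-\int_z^\infty w^j$ and $(M^j)'=\overline{\tilde u^jV^j}$. So by (19), $P_j$ has a constant limit $B_j$, and

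$$
\tilde u^j,\ \ \partial_z^nw^j,\ \ \partial_z^n(P_j-B_j)=\mathcal O(e^{-2\gamma z}),\qquad
|P_j-b_j|\le C\sigma,\qquad \bar P_j(0)=b_j .\tag{21}
$$

By Lemma 1, $p=H-\frac12P_j^2$ satisfies $p_z=0$ and
$$p_x=\partial_z^2P_j-P_j\partial_xP_j-V^j\partial_zP_j .$$
The right side tends to $0$ as $z\to\infty$, so $p_x=0$. Thus $P_j$ solves (2). It lies between two positive constants when $\sigma$ is small.

*The constants $B_j$.* Let $P$ be any smooth solution of (2) lying between positive constants. Use the von Mises variable $\eta=\int_0^zP$, and write $P=W(x,\eta)$. Since $\eta_x=-Q$ and $\eta_z=P$, problem (2) becomes

$$
2W_x=(W^2)_{\eta\eta},\qquad \big(W-\tfrac{\kappa_*}2(W^2)_\eta\big)\big|_{\eta=0}=f_j .\tag{22}
$$

Hence $\overline{W^2}$ is affine in $\eta$. It is bounded, so it is constant. For $P=P_j$ this gives $B_j^2=\overline{P_j(\cdot,0)^2}$.

If $\kappa_*=0$, this says $B_j^2=\overline{f_j^2}$. If $\kappa_*=1$, we combine it with $\bar P_j(0)=b_j$ to get
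$$\overline{(P_j(\cdot,0)-B_j)^2}=2B_j(B_j-b_j).$$
By (21) the left side is at most $C\sigma^2$. This is (4) with $\varphi_j=(W-B_j)/\sigma$, and (22) gives (5). When $\sigma=0$ we have $P_j=B_j=b_j$, so (4) is trivial, and (5) is a linear problem solved by Fourier series.

*Uniqueness.* Let $W$ and $\hat W$ be bounded positive smooth solutions of (22). Put $Y=W^2-\hat W^2$, which has the sign of $W-\hat W$. Kato's inequality [11], $|Y|_{\eta\eta}\ge\operatorname{sgn}(Y)Y_{\eta\eta}$ in distributions, gives
$$|Y|_{\eta\eta}\ge2|W-\hat W|_x .$$
So $\Lambda(\eta)=\overline{|Y|}$ is convex. It is also bounded, hence nonincreasing.

If $\kappa_*=0$, then $\Lambda(0)=0$. If $\kappa_*=1$, then $Y_\eta=2(W-\hat W)$ at $\eta=0$, so
$$0\ge\Lambda'(0+)=2\,\overline{|W-\hat W|}\,(0),$$
and again $\Lambda(0)=0$. In both cases $\Lambda\equiv0$. Finally, $W$ determines $P$ through $z=\int_0^\eta W^{-1}$.

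### 5.3. Part (ii): the estimate (3)

Now $\kappa=\varepsilon^{\alpha-1}\le1$ and $\varepsilon+|\kappa-\kappa_*|\le2\varepsilon^r$. For small $\sigma$, Proposition 4 and Lemma 1 give $w$ and a solution of (1) with $\|v\|_\infty\le C\varepsilon$. We compare $w$ with

$$
w^*(z)=w^0(z)-w^1(L-z),
$$

where the variable $x$ is suppressed. Let $\tilde u^*,V^*,R^*,M^*$ and $u^*=U+M^*+\tilde u^*$ be computed from $w^*$ in the channel.

The half-line weights dominate the channel weight. So $\|w^*\|_X\le C\sigma\le t_0$ for small $\sigma$, and $\|\partial_x^nw^*\|_X\le C_n$. By Lemma 2 and its proof, $\tilde u^*,V^*,R^*=\mathcal O(1)$.

The problem is symmetric under the reflection $z\mapsto L-z$ that exchanges the walls and changes the signs of $w$ and $V$. For $M$ this holds because it is determined by (9) and its Robin conditions. It therefore suffices to do each computation at the lower wall.

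*Step 1: the velocity of $w^*$.* Let $D=\tilde u^*-\tilde u^0(z)-\tilde u^1(L-z)$. By (7), $D_z=\varepsilon^2V^*_x=\mathcal O(\varepsilon^2)$. Since $\int_0^L\tilde u^*=0$, (21) gives $\int_0^LD=\mathcal O(1)$. The interval has length $1/\varepsilon$, so

$$
D=\mathcal O(\varepsilon).\tag{23}
$$

Since $L\le(1+z)(1+L-z)$, we have $e^{-2\gamma(L-z)}\le C\varepsilon(1+z)$. Hence $\tilde u^*-\tilde u^0=\mathcal O(\varepsilon(1+z))$. Integrating $V_z=-\tilde u_x$ and $R'=\overline{\tilde uV}$ from $0$ gives
$$V^*-V^0=\mathcal O(\varepsilon(1+z)^2),\qquad R^*-M^0=\mathcal O(\varepsilon(1+z)^3).$$
Also $\theta\le\varepsilon(1+z)$, because $\kappa\le1$. Altogether,

$$
u^*-P_0,\quad V^*-V^0\ =\ \mathcal O\big(\varepsilon(1+z)^3\big)\qquad\text{on }[0,L].\tag{24}
$$

*Step 2: the residual.* Subtracting the half-line equation satisfied by $w^0$, we find

$$
\begin{aligned}
(\mathcal L+\mathcal A[w^*])w^0={}&-\varepsilon^2w^0_{xx}+\Pi\big((u^*-P_0)w^0_x+(V^*-V^0)w^0_z\big)\\
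&+V^*\,\overline{V^*w^0}-V^0\,\overline{V^0w^0}.
\end{aligned}
$$

By (21) and (24) this is $\mathcal O(\varepsilon(1+z)^3e^{-2\gamma z})$. Since $\rho\le e^{\gamma z}$ in the channel, its norm is at most $C\varepsilon$. By symmetry the same bound holds for $w^1(L-z)$. The operator $\mathcal L+\mathcal A[w^*]$ is linear, so
$$\|\mathcal Lw^*+\mathcal A[w^*]w^*\|\le C\varepsilon .$$

By (21) and (23),
$$\mathcal B_0w^*-q_0=(\kappa_*-\kappa)w^0|_{z=0}+\mathcal O(\varepsilon)=\mathcal O(\varepsilon^r),$$
and likewise at the other wall. Now (20) gives $\|w-w^*\|_X\le C\varepsilon^r$, and Lemma 2 gives

$$
\|u-u^*\|_\infty\le C\varepsilon^r.\tag{25}
$$

*Step 3: the mean flow.* Write
$$u^*-(A\varepsilon z+B)-(P_0(z)-B_0)-(P_1(L-z)-B_1)=D+J(z),$$
where $J$ is the mean of the left side. By (21), (24) and symmetry, $|J(0)|+|J(L)|\le C\varepsilon$.

By (9), $J''$ is the sum of $\overline{(V^*-V^0)w^0}=\mathcal O(\varepsilon(1+z)^3e^{-2\gamma z})$ and the corresponding term for the upper wall. The Dirichlet Green function of $-\partial_z^2$ on $[0,L]$, with pole at $s$, is at most $d(s)$. Therefore

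$$
\|J\|_\infty\le|J(0)|+|J(L)|+\int_0^Ld(s)|J''(s)|\,ds\le C\varepsilon .
$$

Together with (23) and (25), this proves (3).

### 5.4. Part (iii)

Since $\omega=\zeta/\varepsilon$, we have
$$\omega_x=\varepsilon^{-1}w_x,\qquad \omega_y=\varepsilon^{-2}\big(w_z+\overline{Vw}\big).$$
So (19) gives the bound on $\nabla\omega$. In particular, the gradient and the oscillation of $\omega$ on $\mathbb T\times(a,1-a)$ are exponentially small.

The average of $\omega$ over that set is
$$\frac{\bar u|_{y=1-a}-\bar u|_{y=a}}{1-2a}.$$
By (i), or by (3) and (21), it differs from $A$ by at most $C_a\varepsilon^r$. This completes the proof. ∎

## References

1. G. K. Batchelor, On steady laminar flow with closed streamlines at large Reynolds number, *J. Fluid Mech.* 1 (1956), 177–190.
2. R. M. Chen, D. Wang, W. Wang, Inviscid limit of steady Navier–Stokes equations with Navier friction boundary conditions in a periodic channel, arXiv:2611.31652.
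3. T. D. Drivas, S. Iyer, T. T. Nguyen, The Feynman–Lagerstrom criterion for boundary layers, *Arch. Ration. Mech. Anal.* 248 (2024); arXiv:2308.15447.
4. M. Fei, C. Gao, Z. Lin, T. Tao, Prandtl–Batchelor flows on a disk, *Comm. Math. Phys.* 397 (2023), 1103–1161.
5. D. Gérard-Varet, Y. Maekawa, Sobolev stability of Prandtl expansions for the steady Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 233 (2019), 1319–1382.
6. Z. Jia, T. Tao, Prandtl–Batchelor flow in a periodic channel with counter-moving walls, arXiv:2611.34443.
7. S.-C. Kim, On Prandtl–Batchelor theory of a cylindrical eddy: existence and uniqueness, *Z. Angew. Math. Phys.* 51 (2000), 674–686.
8. Y. Maekawa, On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane, *Comm. Pure Appl. Math.* 67 (2014), 1045–1128.
9. T. T. Nguyen, T. T. Nguyen, The inviscid limit of Navier–Stokes equations for analytic data on the half-space, *Arch. Ration. Mech. Anal.* 230 (2018), 1103–1129.
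10. L. Quartapelle, F. Valz-Gris, Projection conditions on the vorticity in viscous incompressible flows, *Internat. J. Numer. Methods Fluids* 1 (1981), 129–144.
11. T. Kato, Schrödinger operators with singular potentials, *Israel J. Math.* 13 (1972), 135–148.
12. W. W. Wood, Boundary layers whose streamlines are closed, *J. Fluid Mech.* 2 (1957), 77–87.
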